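\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\F}{\mathcal F_\beta}
\newcommand{\Wass}{\mathsf W_2}
\newcommand{\Hh}{\mathsf H}
\newcommand{\dQ}{d_{\Qq}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title{A Short Semigroup Proof of the Sharp Metastable Window\\
for Mean-Field Diffusions on the Circle}
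\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ mean-field interacting diffusions on the circle, started near a nonglobal local minimum of the free-energy whose well has depth $D$. Banerjee recently proved that, modulo rotations, the law of the empirical measure stays concentrated at this minimum until time $e^{N(D-\varepsilon)}$ and is concentrated at lower minima after time $e^{N(D+\varepsilon)}$. Propagation-of-chaos therefore breaks down at the scale $e^{ND}$. That proof extends the Freidlin--Wentzell cycle theory to a space of measures. We give a short proof that uses no path-space large deviations, no cycles, and no long-time analysis of the McKean--Vlasov equation. The main step is to apply Wang's Harnack inequality to the \emph{gradient} of a transition probability. Together with Sanov's theorem, this shows that after time $e^{N(D+\varepsilon)}$ the probability of being found in the well is almost the same for all starting points along a path over the barrier. The argument also removes the assumption that there are finitely many critical orbits.
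\end{abstract}

\section{Introduction}

This article concerns the length of time for which a large system of weakly interacting diffusions follows its mean-field limit. If the free-energy has several wells, the limiting equation can settle at a local minimum forever, whereas the particles eventually cross a barrier and find a lower one. For diffusions on the circle, Banerjee~\cite{Banerjee} determined the exact exponential scale on which this happens. Our purpose is to derive that theorem directly from reversibility, the large deviations of the Gibbs measure, and a Lipschitz bound on the drift that is uniform in the number of particles.

\subsection{The particle system, rotation quotient and free-energy}

Let $\T=\mathbb R/(2\pi\mathbb Z)$, with uniform probability measure $\lambda$. Fix $\beta>0$ and an even potential $W\in C^4(\T)$. The configuration $X_t=(X^1_t,\dots,X^N_t)\in\T^N$ solves
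\begin{equation}\label{eq:sde}
 \dd X^i_t=-\frac1N\sum_{j=1}^NW'(X^i_t-X^j_t)\dd t+\sqrt{2\beta^{-1}}\dd B^i_t,
 \qquad 1\le i\le N,
\end{equation}
where the $B^i$ are independent Brownian motions. We write $\mathbb P_x$ for its law when $X_0=x$, and $\mu^N_t=N^{-1}\sum_i\delta_{X^i_t}$. The mean-field limit is the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
 \partial_t\mu_t=\beta^{-1}\partial_{xx}\mu_t+\partial_x\bigl(\mu_t\,(W'*\mu_t)\bigr),
\end{equation}
and its free-energy is
\[
 \F(\mu)=\beta^{-1}\Ent(\mu\mid\lambda)+\mathcal W(\mu),
 \qquad
 \mathcal W(\mu)=\frac12\iint W(x-y)\,\mu(\mathrm dx)\,\mu(\mathrm dy).
\]
These objects respect the rotations $R_\theta$ of the circle. We therefore work on $\Qq=\Pp(\T)/\T$, with the metric
\[
 \dQ([\mu],[\nu])=\min_{\theta\in\T}\Wass(\mu,R_\theta\nu),
\]
where $\Wass$ is the quadratic Wasserstein distance. The space $\Qq$ is compact, and $B_\eta(q)$ denotes the \emph{closed} ball of radius $\eta>0$ about $q$. We measure energy by
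\[
 I([\mu]):=\beta\bigl(\F(\mu)-\min\F\bigr)\in[0,\infty],
\]
which is lower semicontinuous on $\Qq$.

For $x\in\T^N$, let $[x]\in\Qq$ be the orbit of $N^{-1}\sum_i\delta_{x_i}$. Sets and functions on $\Qq$ are pulled back to $\T^N$ without a change of notation. Thus $x\in B_\eta(q)$ means $[x]\in B_\eta(q)$. A nonnegative quantity is \emph{exponentially small} if there are $c,C>0$ for which it is at most $Ce^{-cN}$ for all large $N$.

\subsection{Related work and comparison}

\paragraph{Metastability of mean-field diffusions.}
Tunnelling between free-energy wells was announced by Dawson and G\"artner~\cite{DG86}, who also proved the path-space large deviation principle for the empirical measure~\cite{DG87}. Gvalani and Schlichting~\cite{GS} used that principle to bound transition probabilities on fixed time intervals. For quadratic interaction, Bashiri and Menz~\cite{BM} estimated mean transition times, and Monmarch\'e~\cite{Mon1} proved propagation-of-chaos over exponentially long times. An Eyring--Kramers formula for models with an autonomous barycentre appears in~\cite{Mon2}, and confinement estimates near linearly stable equilibria appear in~\cite{CC}.

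To our knowledge, the only earlier proof of the sharp window for general $W$ is the one in~\cite[Sections~4--12]{Banerjee}. It starts from~\cite{DG87}, computes quasipotentials, and shortens long paths of bounded action. It then estimates transitions between neighborhoods of critical orbits and compares them with a finite Markov chain. Finally, it converts numbers of transitions into exit times, and exit times into bounds at deterministic times.

\paragraph{Semigroup methods.}
The use of Dirichlet forms to detect energy barriers, with cutoff functions for one bound and paths for the other, is classical in fixed dimension; see Holley, Kusuoka and Stroock~\cite{HKS}. Ben Arous and Jagannath~\cite{BAJ} obtain slow mixing in high dimension from barriers in a static rate function. We use the Bakry--\'Emery gradient bound~\cite{BGL} and Wang's dimension-free Harnack inequality~\cite{Wang}, and we recall their short proofs. Our estimate of time derivatives adapts Stein's interpolation argument for the analyticity of symmetric Markov semigroups~\cite{Stein}. A bound of a similar form for hitting times of reversible chains is due to Norris, Peres and Zhai~\cite{NPZ}.

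\paragraph{Comparison with the present proof.}
One important idea comes from~\cite{Banerjee} itself. The proof of Lemma~11.3 there combines a Harnack-type inequality with an optimal matching of particles and integrates against the Gibbs measure. The result is that regions of higher energy are unlikely. Lemma~\ref{lem:pointwise} below is that comparison for functions in place of events, and we prove it in full. Our contribution is to show that, applied to gradients and time increments of the semigroup, the comparison yields both sides of the sharp threshold. The excursion theory is then not needed.

\section{Main Results}

A point $m\in\Qq$ is a \emph{local minimum} if $I(m)<\infty$ and $I\ge I(m)$ on a neighborhood of $m$. Let $\mathfrak M$ be the set of local minima, which may be infinite. The \emph{communication height} of $q,q'\in\Qq$ is
\[
 \Hh(q,q'):=\inf_\gamma\ \sup_{0\le s\le1}I(\gamma(s)),
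\]
where $\gamma$ ranges over continuous paths in $\Qq$ from $q$ to $q'$. For a nonglobal $m\in\mathfrak M$, define
\begin{align*}
 \mathcal L(m)&:=\{m'\in\mathfrak M:I(m')<I(m)\},\\
 D(m)&:=\inf\{\Hh(m,m'):m'\in\mathcal L(m)\}-I(m),\\
 D^{\le}(m)&:=\inf\{\Hh(m,m'):m'\in\mathfrak M\setminus\{m\},\ I(m')\le I(m)\}-I(m).
\end{align*}
The set $\mathcal L(m)$ contains the global minima, and $0\le D^\le(m)\le D(m)<\infty$ by Lemma~\ref{lem:interpolation}.

\subsection{Metastability}

\begin{theorem}[The sharp metastable window]\label{thm:main}
Let $m$ be a nonglobal local minimum and let $r>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\varepsilon<D^\le(m)$ there are $\eta,c,C>0$ such that, for all large $N$,
\begin{equation}\label{eq:before}
 \sup_{x\in B_\eta(m)}\ \sup_{0\le t\le e^{N(D^\le(m)-\varepsilon)}}
 \mathbb P_x\bigl(\dQ([\mu^N_t],m)>r\bigr)\le Ce^{-cN}.
\end{equation}
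\item For $\varepsilon>0$ there are $\eta,c,C>0$ such that, for all large $N$,
\begin{equation}\label{eq:after}
 \sup_{x\in B_\eta(m)}\ \sup_{t\ge e^{N(D(m)+\varepsilon)}}
 \mathbb P_x\bigl(\dist([\mu^N_t],\mathcal L(m))>r\bigr)\le Ce^{-cN}.
\end{equation}
\end{enumerate}
If no other local minimum has the same energy as $m$, then $D^\le(m)=D(m)$, so the two thresholds coincide.
\end{theorem}

\begin{remark}[The original hypotheses]
Theorem~2.1 of~\cite{Banerjee} assumes that there are finitely many critical orbits and that the local minima $\mathcal M_1,\dots,\mathcal M_J$ have distinct free-energies $f_1,\dots,f_J$. In the notation used there, $\Hh(\mathcal M_i,\mathcal M_j)=\beta(\Phi_{ij}-\min\F)$. Hence
\[
 D^\le(\mathcal M_i)=D(\mathcal M_i)=\beta\Bigl(\min_{j:f_j<f_i}\Phi_{ij}-f_i\Bigr)=D_i,
\]
and that theorem is a special case of Theorem~\ref{thm:main}. The formulation with two depths is taken from~\cite[Remark~2.4]{Banerjee}, where finiteness of the critical orbits is still assumed.
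\end{remark}

\subsection{Propagation-of-chaos near metastable wells}

Now let $X_0$ be random and independent of the Brownian motions. Suppose that
\begin{equation}\label{eq:initial}
 \Wass(\mu^N_0,\mu_0)\longrightarrow0\quad\text{in probability}
\end{equation}
for a deterministic $\mu_0\in\Pp(\T)$, and let $\mu_t$ solve \eqref{eq:MV} from $\mu_0$. The next statement contains~\cite[Theorem~2.3]{Banerjee}.

\begin{theorem}[The threshold for propagation-of-chaos]\label{thm:poc}
Assume \eqref{eq:initial}, and suppose that $[\mu_t]$ converges to a nonglobal local minimum $m$ as $t\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<\varepsilon<D^\le(m)$,
\[
 \sup_{0\le t\le e^{N(D^\le(m)-\varepsilon)}}\mathbb E\,\dQ([\mu^N_t],[\mu_t])^2\longrightarrow0.
\]
\item The number $\delta_m:=\frac14\dist(m,\mathcal L(m))$ is positive, and for $\varepsilon>0$,
\[
 \sup_{t\ge e^{N(D(m)+\varepsilon)}}\mathbb P\bigl(\dQ([\mu^N_t],[\mu_t])\le\delta_m\bigr)\longrightarrow0.
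\]
\end{enumerate}
\end{theorem}

The threshold for running averages in~\cite[Theorem~2.7(i)--(ii)]{Banerjee} is deduced there from these two theorems by an elementary argument, which we do not repeat. The estimate of random cycle-exit times in~\cite[Theorem~10.5]{Banerjee} is an intermediate step of the original proof. We neither use nor reprove it.

\subsection{Outline of the proofs}

Let $P_t$ be the semigroup of \eqref{eq:sde}, and let $\|\cdot\|_2$ be the $L^2$ norm of its Gibbs measure. In this outline, $\lesssim$ ignores factors $e^{\delta N}$ with $\delta$ arbitrarily small. The basic comparison says that, for functions $g$ of $[x]$ and fixed $s>0$,
\begin{equation}\label{eq:outline}
 |P_sg|^2\lesssim e^{NI(q)}\|g\|_2^2\qquad\text{near }q.
\end{equation}

\paragraph{Before the threshold.}
There is a cutoff $f$ of the well that varies only where $I$ is at least about $I(m)+D^\le(m)$. The spectral theorem gives $\|P_tf-f\|_2^2\lesssim t\,e^{-N(I(m)+D^\le(m))}$. By \eqref{eq:outline}, the value of $P_tf$ near $m$ barely changes until $t$ reaches $e^{ND^\le(m)}$.

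\paragraph{After the threshold.}
Let $A$ be a closed set on which $I$ is at least about $I(m)$, and put $u=P_t\one_A$. The spectral theorem gives $\|\nabla P_{t-1}\one_A\|_2^2\lesssim e^{-NI(m)}/t$. Applying \eqref{eq:outline} to the length of this gradient yields
\[
 |\nabla u|^2\lesssim t^{-1}e^{N(I(q)-I(m))}\qquad\text{near }q.
\]
Once $t\ge e^{N(D(m)+\varepsilon)}$, the function $u$ is thus almost constant along a nearly optimal path from $m$ to a lower point. It is exponentially small at the lower end, again by \eqref{eq:outline}, so it is exponentially small near $m$.

It remains to exclude points below $I(m)$ that are not local minima. Such a point has barrier zero, so the same estimate shows that the process spends a negligible fraction of its time nearby. A bound on $\partial_tP_t$ turns this into an estimate at each deterministic time.

\medskip
Section~\ref{sec:wells} contains two facts about the landscape, and Section~\ref{sec:semigroup} contains the semigroup estimates. The gradient argument is in Section~\ref{sec:descent}. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:poc}.

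\section{Communication heights and wells}\label{sec:wells}

\begin{lemma}[Linear interpolation]\label{lem:interpolation}
For all $q,q'\in\Qq$,
\[
 \Hh(q,q')\le\max\{I(q),I(q')\}+\beta\|W'\|_\infty\,\dQ(q,q').
\]
\end{lemma}

\begin{proof}
In the identity $\mathcal W(\mu)-\mathcal W(\nu)=\int\frac12W*(\mu+\nu)\dd(\mu-\nu)$, the integrand is $\|W'\|_\infty$-Lipschitz. So $\mathcal W$ is $\|W'\|_\infty$-Lipschitz for $\Wass$. Choose representatives $\nu_0,\nu_1$ of $q,q'$ with $\Wass(\nu_0,\nu_1)=\dQ(q,q')$. The continuous path $\nu_s=(1-s)\nu_0+s\nu_1$ stays within this distance of both endpoints. Therefore
\[
 \mathcal W(\nu_s)\le(1-s)\mathcal W(\nu_0)+s\mathcal W(\nu_1)+\|W'\|_\infty\,\dQ(q,q').
\]
Convexity of the entropy completes the proof.
\end{proof}

When $0<I(q)<\infty$, define the \emph{stability level} of $q$, in the terminology of~\cite{MNOS}, by
\[
 V(q):=\inf\{\Hh(q,q'):I(q')<I(q)\}-I(q)\in[0,\infty).
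\]
Clearly $V(m)\le D(m)$ for a nonglobal local minimum $m$. A point of finite energy that is not a local minimum is a limit of points of lower energy. Lemma~\ref{lem:interpolation} thus gives
\begin{equation}\label{eq:zero}
 V(q)=0\qquad\text{if }I(q)<\infty\text{ and }q\notin\mathfrak M.
\end{equation}

\begin{lemma}[Isolating a well]\label{lem:well}
Let $m$ be a nonglobal local minimum and let $I(m)\le h<I(m)+D^\le(m)$. There is a set $K\subset\Qq$ containing $m$ such that, for all small $\rho>0$, the compact set $K^{2\rho}:=\{q:\dist(q,K)\le2\rho\}$ satisfies
\[
 I>h\ \text{ on }K^{2\rho}\setminus K,
 \qquad
 I>I(m)\ \text{ on }K^{2\rho}\setminus\{m\}.
\]
\end{lemma}

\begin{proof}
Put $h^*=I(m)+D^\le(m)$ and $K=\{q:I(q)\le h,\ \Hh(m,q)<h^*\}$. Let $\rho$ satisfy $h+3\rho\beta\|W'\|_\infty<h^*$. Suppose that $q'\in K^{2\rho}$ and $I(q')\le h$, and pick $q\in K$ within $3\rho$ of $q'$. Concatenation of paths and Lemma~\ref{lem:interpolation} give
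\[
 \Hh(m,q')\le\max\{\Hh(m,q),\Hh(q,q')\}<h^*.
\]
Hence $q'\in K$, which proves the first claim.

Now let $m'$ be any minimizer of $I$ on $K^{2\rho}$. Then $I(m')\le I(m)\le h$, so $m'\in K$. In particular $m'$ is interior to $K^{2\rho}$, and is a local minimum. Since $\Hh(m,m')<h^*$, the definition of $D^\le(m)$ forces $m'=m$.
\end{proof}

\section{Semigroup estimates and the Gibbs comparison}\label{sec:semigroup}

\subsection{Reversibility, symmetry and static large deviations}

The drift in \eqref{eq:sde} is $-\nabla\mathcal H_N$, where $\mathcal H_N(x)=\frac1{2N}\sum_{i,j}W(x_i-x_j)=N\mathcal W([x])$. It is Lipschitz with constant $L:=\|W''\|_\infty$, because
\[
 |v\cdot\nabla^2\mathcal H_N(x)v|=\Bigl|\frac1{2N}\sum_{i,j}W''(x_i-x_j)(v_i-v_j)^2\Bigr|\le L|v|^2 .
\]
The generator $\mathscr A=\beta^{-1}\Delta-\nabla\mathcal H_N\cdot\nabla$ is self-adjoint and nonpositive in $L^2(\pi_N)$, where $\pi_N\propto e^{-\beta\mathcal H_N}\lambda^{\otimes N}$ is the Gibbs probability measure. Its Dirichlet form is $\mathcal E(g)=\beta^{-1}\|\nabla g\|_2^2$, with domain $H^1(\T^N)$. We write $P_tg(x)=\mathbb E_xg(X_t)$. For bounded Borel $g$ and $t>0$, this is a $C^2$ function of $x$. The spectral theorem and the inequalities $ae^{-2a}\le1$ and $(1-e^{-a})^2\le a$, valid for $a\ge0$, give
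\begin{equation}\label{eq:spectral}
 \|P_tg\|_2\le\|g\|_2,\qquad
 \mathcal E(P_tg)\le t^{-1}\|g\|_2^2,\qquad
 \|P_tg-g\|_2^2\le t\,\mathcal E(g).
\end{equation}

Let $|x-y|$ be the geodesic distance on $\T^N$. Let $G$ be the group of isometries generated by permutations of the coordinates and their common rotations. A function is \emph{invariant} if it is unchanged by $G$. If $g$ is invariant, then so is $P_tg$, and so is $|\nabla g|$ when $g\in C^1$. By Birkhoff's theorem on doubly stochastic matrices, two $N$-point empirical measures have an optimal coupling given by a permutation. Consequently
\begin{equation}\label{eq:matching}
 \min_{\sigma\in G}|x-\sigma y|=\sqrt N\,\dQ([x],[y]).
\end{equation}
In particular, $x\mapsto[x]$ is $N^{-1/2}$-Lipschitz.

Sanov's theorem states that the empirical measure under $\lambda^{\otimes N}$ satisfies a large deviation principle with speed $N$ and rate $\Ent(\cdot\mid\lambda)$. Since $\mathcal W$ is bounded and continuous, Varadhan's lemma shows that under $\pi_N$ the rate is $I$; see~\cite[Sections~4.3 and~6.2]{DZ}. We use this in the following form. Let $A\subset\Qq$ be closed, $a\in\mathbb R$, $I(q)<\infty$ and $\eta,\delta>0$. Then, for all large $N$,
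\begin{align}
 \pi_N(A)&\le e^{-Na}\qquad\text{if }I>a\text{ on }A,\label{eq:upper}\\
 \pi_N(B_\eta(q))&\ge e^{-N(I(q)+\delta)}.\label{eq:lower}
\end{align}
In \eqref{eq:upper} we used that $I$ attains its minimum on every nonempty closed set.

\subsection{From $L^2$ bounds to pointwise bounds}

The next lemma and its proof are standard~\cite{BGL,Wang}.

\begin{lemma}[Gradient bound and Harnack inequality]\label{lem:harnack}
Let $s>0$ and $\kappa_s:=\beta e^{2Ls}/(2s)$. Then
\begin{align}
 |\nabla P_sg|&\le e^{Ls}P_s|\nabla g|&&\text{for }g\in C^1(\T^N),\label{eq:gradient}\\
 (P_sg(x))^2&\le e^{\kappa_s|x-y|^2}P_s(g^2)(y)&&\text{for Borel }g\ge0\text{ and }x,y\in\T^N.\label{eq:harnack}
\end{align}
\end{lemma}

\begin{proof}
Drive the solutions from $x$ and $y$ by the same noise. By Gronwall's lemma, their distance at time $s$ is at most $e^{Ls}|x-y|$. Letting $y\to x$ gives \eqref{eq:gradient}.

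By approximation, it suffices to prove \eqref{eq:harnack} for smooth $g$. Let $(z_\theta)_{0\le\theta\le s}$ be a minimizing geodesic from $x$ to $y$ with constant speed. Set $g_\theta=P_{s-\theta}g$, $\varphi(\theta)=P_\theta(g_\theta^2)(z_\theta)$ and $a=e^{Ls}|x-y|/s$. The Kolmogorov equations and \eqref{eq:gradient} give
\[
 \varphi'(\theta)\ge P_\theta\bigl(2\beta^{-1}|\nabla g_\theta|^2-2a\,g_\theta|\nabla g_\theta|\bigr)(z_\theta)
 \ge-\tfrac12\beta a^2\varphi(\theta).
\]
Hence $\varphi(0)\le e^{\beta a^2s/2}\varphi(s)$, which is \eqref{eq:harnack}.
\end{proof}

\begin{lemma}[Gibbs comparison]\label{lem:pointwise}
For $s,\delta>0$, put $\eta(s,\delta):=\sqrt{\delta/(8\kappa_s)}$. If $I(q)<\infty$ and $N\ge N_0(s,\delta,q)$, then every bounded invariant Borel function $g$ satisfies
\[
 |P_sg|^2\le e^{N(I(q)+\delta)}\|g\|_2^2\qquad\text{on }B_{\eta(s,\delta)}(q).
\]
\end{lemma}

\begin{proof}
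Write $\eta=\eta(s,\delta)$ and let $x,y\in B_\eta(q)$. By \eqref{eq:matching}, some image $\sigma y$ is within $2\eta\sqrt N$ of $x$. Since $P_s(g^2)$ is invariant, \eqref{eq:harnack} applied to $|g|$ gives $|P_sg(x)|^2\le e^{N\delta/2}P_s(g^2)(y)$. Integrate over $y\in B_\eta(q)$ and use the stationarity of $\pi_N$:
\[
 \pi_N(B_\eta(q))\,|P_sg(x)|^2\le e^{N\delta/2}\|g\|_2^2.
\]
Now apply \eqref{eq:lower} with $\delta/2$.
\end{proof}

\subsection{Regularity in time}

\begin{lemma}[Short times]\label{lem:short}
For each $\rho>0$ there is $s>0$ such that $\mathbb P_x\bigl(\dQ([X_t],[x])>\rho\bigr)\le e^{-N}$ for all $N$, all $x$ and all $t\le s$.
\end{lemma}

\begin{proof}
By \eqref{eq:sde} and \eqref{eq:matching}, the distance is at most $\|W'\|_\infty t+\sqrt{2t/(\beta N)}\,|Z|$, where $Z$ is a standard Gaussian vector in $\mathbb R^N$. Moreover,
\[
 \mathbb P(|Z|^2>9N)\le e^{-9N/4}\,\mathbb Ee^{|Z|^2/4}=e^{-9N/4}2^{N/2}\le e^{-N}.
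\]
Choose $s$ with $\|W'\|_\infty s+3\sqrt{2s/\beta}\le\rho$.
\end{proof}

\begin{lemma}[Long times]\label{lem:long}
Let $C_0:=2e^{5\kappa_1}$. For Borel $g$ with $0\le g\le1$, all $x$ and all $t\ge2$,
\[
 |\partial_tP_tg(x)|\le C_0N/t .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq:harnack} in $y$ against $\pi_N$, using $|x-y|^2\le10N$. This shows that $\Lambda v:=P_1v(x)$ is a linear functional of norm at most $e^{5\kappa_1N}$ on complex $L^2(\pi_N)$. By the spectral theorem, $z\mapsto e^{z\mathscr A}g$ is holomorphic on $\{\operatorname{Re}z>0\}$, with values in the unit ball of $L^2(\pi_N)$. Hence
\[
 \psi(w):=\Lambda\bigl(\exp(e^w\mathscr A)g\bigr),\qquad|\operatorname{Im}w|<\pi/2,
\]
is holomorphic and bounded by $e^{5\kappa_1N}$. For real $w$ we have $\psi(w)=P_{1+e^w}g(x)\in[0,1]$. Hadamard's three-lines theorem, on the two strips $0\le\pm\operatorname{Im}w\le1$, gives
\[
 |\psi(w)|\le e^{5\kappa_1N|\operatorname{Im}w|},\qquad|\operatorname{Im}w|\le1 .
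\]
Cauchy's estimate on a disc of radius $1/N$ now gives $|\psi'|\le Ne^{5\kappa_1}$ on the real axis. The claim follows from $P_tg(x)=\psi(\log(t-1))$.
\end{proof}

\section{Descent estimates at deterministic times}\label{sec:descent}

The following proposition is the main step. It says that a process started near $q$ has moved strictly below the energy of $q$ once the time scale $e^{NV(q)}$ has passed.

\begin{proposition}[Descent across a barrier]\label{prop:descent}
Let $0<I(q)<\infty$ and $\varepsilon>0$. There are $\delta,\eta>0$ such that, for every closed set $A\subset\{I>I(q)-\delta\}$, the quantity
\[
 \sup_{x\in B_\eta(q)}\ \sup_{t\ge e^{N(V(q)+\varepsilon)}}P_t\one_A(x)
\]
is exponentially small.
\end{proposition}

\begin{proof}
Choose a path from $q$ to a point $q'$ with $I(q')<I(q)$, along which $I\le I(q)+V(q)+\varepsilon/2$. Set
\[
 \delta=\min\Bigl\{\frac\varepsilon8,\frac{I(q)-I(q')}4\Bigr\},\qquad\eta=\frac14\eta(1,\delta).
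\]
Fix points $q=q_0,q_1,\dots,q_n=q'$ on the path with $\dQ(q_k,q_{k+1})\le\eta$. None of these choices depends on $N$ or $A$. Below, $N$ is large, with a threshold that does not depend on $t$ or on the starting point.

\smallskip\noindent
\emph{Step 1: Pointwise bounds along the path.}
Let $t\ge e^{N(V(q)+\varepsilon)}\ge2$, and put $v=P_{t-1}\one_A$ and $u=P_1v=P_t\one_A$. By \eqref{eq:spectral} and \eqref{eq:upper},
\[
 \|v\|_2^2\le\pi_N(A)\le e^{-N(I(q)-\delta)},\qquad
 \|\nabla v\|_2^2\le\frac{\beta\,\pi_N(A)}{t-1}\le2\beta e^{-N(I(q)+V(q)+\varepsilon-\delta)}.
\]
Lemma~\ref{lem:pointwise}, applied to $v$ at $q'$, gives
\begin{equation}\label{eq:end}
 u^2\le e^{N(I(q')-I(q)+2\delta)}\le e^{-2\delta N}\qquad\text{on }B_{\eta}(q').
\end{equation}
Next apply the same lemma to the invariant function $|\nabla v|$ at each $q_k$. With \eqref{eq:gradient}, this gives
\begin{equation}\label{eq:flat}
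 |\nabla u|^2\le e^{2L}\bigl(P_1|\nabla v|\bigr)^2
 \le2\beta e^{2L}e^{N(2\delta-\varepsilon/2)}
 \le2\beta e^{2L}e^{-2\delta N}\qquad\text{on }B_{4\eta}(q_k).
\end{equation}

\smallskip\noindent
\emph{Step 2: Integration of the gradient.}
Let $x^{(0)}\in B_\eta(q)$ be any configuration. By \eqref{eq:lower}, each ball $B_\eta(q_k)$ with $k\ge1$ contains a configuration $x^{(k)}$. Using \eqref{eq:matching}, replace $x^{(1)},\dots,x^{(n)}$ in turn by images under $G$, so that $|x^{(k)}-x^{(k+1)}|\le3\eta\sqrt N$ for all $k<n$. A minimizing geodesic from $x^{(k)}$ to $x^{(k+1)}$ stays in $B_{4\eta}(q_k)$, because $x\mapsto[x]$ is $N^{-1/2}$-Lipschitz. Integrating along these $n$ geodesics, we obtain from \eqref{eq:end} and \eqref{eq:flat} that
\[
 u(x^{(0)})\le u(x^{(n)})+3n\eta e^L\sqrt{2\beta N}\,e^{-\delta N}
 \le\bigl(1+3n\eta e^L\sqrt{2\beta N}\bigr)e^{-\delta N}.\qedhere
\]
\end{proof}

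When the target is a small ball around $q$, the restriction on the starting point can be removed.

\begin{proposition}[Arbitrary initial configurations]\label{prop:empty}
Let $0<I(q)<\infty$ and $\varepsilon>0$. There is a ball $U$ centered at $q$ such that
\[
 \sup_{x\in\T^N}\ \sup_{t\ge e^{N(V(q)+\varepsilon)}}P_t\one_U(x)
\]
is exponentially small.
\end{proposition}

\begin{proof}
Take $\delta,\eta$ from Proposition~\ref{prop:descent} with $\varepsilon/3$ in place of $\varepsilon$. By lower semicontinuity, some closed ball $U\subset B_\eta(q)$ centered at $q$ lies in $\{I>I(q)-\delta\}$. Put $S=e^{N(V(q)+\varepsilon/3)}$ and $\ell=e^{N(V(q)+2\varepsilon/3)}$. For large $N$ we then have $P_s\one_U\le Ce^{-cN}$ on $U$ for all $s\ge S$.

Fix $x$ and $t\ge e^{N(V(q)+\varepsilon)}$. The strong Markov property at the first visit to $U$ at or after time $t$ gives
\[
 \int_t^{t+\ell}P_s\one_U(x)\dd s\le\sup_{y\in U}\int_0^\ell P_s\one_U(y)\dd s\le S+\ell\,Ce^{-cN}.
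\]
By Lemma~\ref{lem:long}, the integrand on the left is at least $P_t\one_U(x)-C_0N\ell/t$. Therefore
\[
 P_t\one_U(x)\le\frac S\ell+\frac{C_0N\ell}t+Ce^{-cN}\le(1+C_0N)e^{-N\varepsilon/3}+Ce^{-cN}.\qedhere
\]
\end{proof}

\section{The metastable window: Proof of Theorem~\ref{thm:main}}\label{sec:main}

The last sentence of the theorem is immediate from the definitions of the two depths.

\begin{proof}[Proof of \eqref{eq:before}]
Put $h=I(m)+D^\le(m)-\varepsilon/2$, and take $K$ and $\rho\le r$ from Lemma~\ref{lem:well}. Define the invariant cutoff
\[
 f(x)=\min\Bigl\{1,\bigl(\rho^{-1}\dist([x],K)-1\bigr)_+\Bigr\}.
\]
It vanishes on $B_\rho(m)$, equals $1$ outside $K^{2\rho}$, and is $(\rho\sqrt N)^{-1}$-Lipschitz. Its gradient vanishes outside the closed set $\{\rho\le\dist(\cdot,K)\le2\rho\}$, on which $I>h$. By \eqref{eq:upper}, $\mathcal E(f)\le e^{-Nh}$ for large $N$.

On the compact set $A=\{q\in K^{2\rho}:\dQ(q,m)\ge\rho\}$ we have $I>I(m)$. Choose $\delta\in(0,\varepsilon/4)$ such that $I>I(m)+2\delta$ on $A$. Take $s$ from Lemma~\ref{lem:short} for the radius $\rho/2$, and set $\eta=\min\{\rho/2,\eta(s,\delta)\}$.

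Let $x\in B_\eta(m)$. For $t\le s$, Lemma~\ref{lem:short} gives $\mathbb P_x(\dQ([X_t],m)>\rho)\le e^{-N}$. This proves the claim for such $t$, and it also shows that $P_sf(x)\le e^{-N}$.

Now let $s\le t\le e^{N(D^\le(m)-\varepsilon)}$. Since $f+\one_A\ge1$ outside $B_\rho(m)$,
\[
 \mathbb P_x\bigl(\dQ([X_t],m)>r\bigr)
 \le P_sf(x)+P_s(P_{t-s}f-f)(x)+P_s(P_{t-s}\one_A)(x).
\]
By \eqref{eq:spectral} and \eqref{eq:upper},
\[
 \|P_{t-s}f-f\|_2^2\le te^{-Nh}\le e^{-N(I(m)+2\delta)},\qquad
 \|P_{t-s}\one_A\|_2^2\le\pi_N(A)\le e^{-N(I(m)+2\delta)}.
\]
Lemma~\ref{lem:pointwise} at $m$ therefore bounds the probability by $e^{-N}+2e^{-N\delta/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:after}]
Take $\delta,\eta$ from Proposition~\ref{prop:descent} at the point $m$. The set $\{q:\dist(q,\mathcal L(m))\ge r\}$ is compact. It therefore suffices to find, around each of its points $q$, a ball $U$ for which
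\[
 \sup_{x\in B_\eta(m)}\ \sup_{t\ge e^{N(D(m)+\varepsilon)}}P_t\one_U(x)
\]
is exponentially small.

Suppose that $I(q)\ge I(m)$, allowing $I(q)=\infty$. By lower semicontinuity, a closed ball $U$ around $q$ lies in $\{I>I(m)-\delta\}$. Since $V(m)\le D(m)$, Proposition~\ref{prop:descent} at $m$ gives the bound.

Suppose instead that $I(q)<I(m)$. As $q\notin\mathcal L(m)$, the point $q$ is not a local minimum. Then $V(q)=0\le D(m)$ by \eqref{eq:zero}, and Proposition~\ref{prop:empty} at $q$ supplies the ball.
\end{proof}

\section{Metastable propagation-of-chaos: Proof of Theorem~\ref{thm:poc}}\label{sec:poc}

As in~\cite[Section~13]{Banerjee}, we follow the mean-field trajectory until it is close to $m$ and then apply Theorem~\ref{thm:main}. For the first stage we use the classical coupling in~\cite[Chapter~I]{Sznitman}.

\begin{lemma}[Finite-time approximation]\label{lem:finite}
Under \eqref{eq:initial}, $\sup_{t\le T}\mathbb E\,\Wass(\mu^N_t,\mu_t)\to0$ for each fixed $T$.
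\end{lemma}

\begin{proof}
Sample $Y^1_0,\dots,Y^N_0$ independently from $\mu_0$, and independently of $X_0$ and the noise. Relabel the particles $X^i$, together with their Brownian motions, so that the pairs $(X^i_0,Y^i_0)$ form an optimal matching. The permutation depends only on the initial data, so the relabeled Brownian motions remain independent of each other and of these data. The solutions of
\[
 \dd Y^i_t=-(W'*\mu_t)(Y^i_t)\dd t+\sqrt{2\beta^{-1}}\dd B^i_t
\]
are then independent, and each has law $\mu_t$ at time $t$. Put $w_t=\Wass(N^{-1}\sum_i\delta_{Y^i_t},\mu_t)$. Cutting $\T$ into finitely many short arcs and bounding the variance of the mass of each arc shows that $\sup_t\mathbb Ew_t\to0$.

Lift $X$ and $Y$ to $\mathbb R^N$, starting from nearest lifts, and put $a_t=N^{-1/2}|X_t-Y_t|$. The Lipschitz bounds on $\nabla\mathcal H_N$ and $W'$ give
\[
 a_t\le a_0+L\int_0^t(a_s+w_s)\dd s,\qquad a_0\le\Wass(\mu^N_0,\mu_0)+w_0 .
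\]
Since $\Wass$ is bounded, $\mathbb Ea_0\to0$. Gronwall's lemma and the inequality $\Wass(\mu^N_t,\mu_t)\le a_t+w_t$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
Given $\eta>0$, choose $T=T(\eta)$ such that $\dQ([\mu_t],m)\le\eta/2$ for all $t\ge T$. By Lemma~\ref{lem:finite},
\begin{equation}\label{eq:entrance}
 \mathbb P\bigl(X_T\notin B_\eta(m)\bigr)\longrightarrow0 .
\end{equation}

For (i), fix $r>0$ and take $\eta\le r$ from \eqref{eq:before}. The Markov property at $T$ and \eqref{eq:entrance} show that $\mathbb P(\dQ([\mu^N_t],[\mu_t])>2r)\to0$, uniformly over $T\le t\le e^{N(D^\le(m)-\varepsilon)}$. Lemma~\ref{lem:finite} gives the same conclusion on $[0,T]$. Since $\dQ$ is bounded and $r$ is arbitrary, (i) follows.

For (ii), some neighborhood of $m$ contains no point of lower energy, so $\delta_m>0$. Take $\eta\le\delta_m$ from \eqref{eq:after} with $r=\delta_m$ and with $\varepsilon/2$ in place of $\varepsilon$. For large $N$, every $t\ge e^{N(D(m)+\varepsilon)}$ satisfies $t-T\ge e^{N(D(m)+\varepsilon/2)}$. By the Markov property and \eqref{eq:entrance}, the event $\dist([\mu^N_t],\mathcal L(m))\le\delta_m$ has probability tending to one, uniformly over these $t$. On this event,
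\[
 \dQ([\mu^N_t],[\mu_t])\ge4\delta_m-\delta_m-\eta/2>\delta_m.\qedhere
\]
\end{proof}

\end{document}
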